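\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMgm}{\DM_{\mathrm{gm}}}
\newcommand{\CHM}{\mathrm{CHM}}
\newcommand{\NUM}{\mathrm{NUM}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Lef}{\mathbb{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
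\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Conservativity of arbitrary realizations]{Conservativity of arbitrary realizations on motives of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, every non-zero tensor functor is conservative on Chow motives of abelian type with rational coefficients, and more generally on finite dimensional mixed motives of abelian type.

Over any field of positive characteristic, every non-zero exact tensor functor is conservative on the whole triangulated category of motives of CM type, and it detects tensor nilpotence.
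\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a field $k$ and a field of coefficients $F$ of characteristic zero, and write $\DMgm(k)_F$ for Voevodsky's category of geometric motives. According to the conservativity conjecture \cite{Ayo}, a morphism of $\DMgm(k)_\Q$ is invertible as soon as its $\ell$-adic realization is. The $\ell$-adic realization is not expected to play any special role here: the same should be true of every non-zero exact tensor functor. We study this stronger form of the conjecture on the following categories.

\begin{definition}\label{categories}
We write $\CHM^{\ab}(k)_F$ for the full subcategory of $\DMgm(k)_F$ generated by the motives of abelian varieties under direct sums, direct factors, tensor products and duals. Allowing shifts and cones as well, we obtain $\DM^{\ab}(k)_F$. If we start only from the abelian varieties which are of CM type over $\overline{k}$, we obtain a triangulated subcategory $\DM^{\CM}(k)_F$ of $\DM^{\ab}(k)_F$.
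\end{definition}

Over a finite field the last two categories agree \cite{Tate}.

In characteristic zero the $\ell$-adic realization is conservative on $\DM^{\ab}(k)_\Q$, by a theorem of Wildeshaus \cite[Theorem 1.12]{Wil}. Our starting point is the following result of Ancona.

\begin{theorem}[{\cite[Theorem 0.4 and Corollary 4.2]{Anc}}]\label{ancona}
If $k$ is finite and $F\cap\overline{\Q}$ is totally real, then the realization attached to any Weil cohomology is conservative on $\CHM^{\ab}(k)_F$.
\end{theorem}

Much more is known since the recent proof of the Hodge conjecture for CM abelian varieties \cite{OAI}. By work of Milne, it implies the Tate conjecture for abelian varieties over finite fields and the standard conjecture of Hodge type for all abelian varieties \cite[Theorems 3.1 and 3.6]{Mil26}. Over a finite field, a theorem of Kahn \cite{Kahn} then shows that $\DM^{\ab}(k)_F$ is semisimple, which settles the question. Over any field, $\ell$-adic homological equivalence and numerical equivalence now agree on abelian varieties, and this is the input of Wildeshaus's argument.

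For an arbitrary realization over a general field neither argument applies. The category is not semisimple, and the realization is not known to kill numerically trivial cycles, to commute with specialization or to carry weights. Our first result needs none of these properties.

\begin{theorem}\label{mainA}
Let $k$ be any field and suppose that $F$ contains no CM field (for instance $F=\Q$). Let $\cK\subset\DM^{\ab}(k)_F$ be a full, rigid and pseudo-abelian tensor subcategory whose objects are finite dimensional in the sense of Kimura and O'Sullivan. Then every tensor functor from $\cK$ to a non-zero tensor category is conservative.
\end{theorem}

One can take $\cK=\CHM^{\ab}(k)_F$, so this contains Theorem \ref{ancona}. The largest $\cK$ also contains mixed motives, such as those of products of open curves. For Chow motives with rational coefficients and for Weil cohomologies, the statement could also be obtained by combining the criterion \cite[Proposition 2.3]{Anc} with the standard conjecture of Hodge type. Our proof uses neither this conjecture nor \cite{OAI}.

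For exact functors and motives of CM type in positive characteristic, we remove all the restrictions on the objects and on the coefficients. A morphism $f$ is called $\otimes$-nilpotent if $f^{\otimes n}=0$ for some $n\geq1$.

\begin{theorem}\label{mainB}
Let $k$ be any field of positive characteristic and $F$ be any field of characteristic zero. Let $T$ be an exact tensor functor from $\DM^{\CM}(k)_F$ to a non-zero tensor triangulated category. Then $T$ is conservative. Moreover, a morphism $f$ is $\otimes$-nilpotent if and only if $T(f)$ is.
\end{theorem}

In particular, the morphisms of $\DM^{\CM}(k)_\Q$ killed by the $\ell$-adic realization are exactly the $\otimes$-nilpotent ones. Taking for $T$ a Verdier quotient, we see that $\DM^{\CM}(k)_F$ has no thick tensor ideal other than zero and itself. Statements of this last kind go back to Peter \cite{Pet}, for Tate motives under vanishing hypotheses on the motivic cohomology of $k$, and to Kelly \cite{Kel}, over finite fields under the conjectures of Beilinson and Parshin. See \cite{Gal,SS} for further work on Tate and Artin--Tate motives. Theorem \ref{mainB} assumes nothing on the motivic cohomology of $k$. It does use \cite{OAI}.

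One would like to have Theorem \ref{mainB} for the whole of $\DM^{\ab}(k)_F$ and for every field $k$. We do not prove this. It would imply Voevodsky's nilpotence conjecture for all abelian varieties (Remark \ref{open}).

The proofs rest on two results. The first is a description of the invertible motives of abelian type, up to torsion, in terms of the centres of the endomorphism algebras. It replaces the use of complex multiplication in \cite{Anc}; the reduction to invertible motives by means of determinants is taken from that paper. The second is the following rigidity statement, which is not restricted to motives of abelian type.

\begin{theorem}\label{rigidity}
Let $S$ be an irreducible variety over an algebraically closed field $k$, and let $f$ be a morphism in the thick subcategory of $\DM(S)_F$ generated by the constant geometric motives. If the fibre of $f$ at one point of $S(k)$ is $\otimes$-nilpotent, then so is its fibre at every point of $S(k)$.
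\end{theorem}

For morphisms between constant Chow motives this is the theorem of Voevodsky and Voisin on algebraically trivial cycles \cite{Voe,Voi}. We need it for iterated extensions of constant motives, because the objects of $\DM^{\CM}(k)_F$ are in general not defined over $\Fpbar$: think of the Kummer motive of a transcendental element.

\subsection*{Organization of the paper}
Section \ref{reminder} collects the results that we quote. Theorem \ref{rigidity} is proved in Section \ref{unipotent}, and invertible motives are described in Section \ref{invertible}. Section \ref{finitedim} contains the proof of Theorem \ref{mainA}. In Section \ref{mixed} we prove Theorem \ref{mainB} and discuss the hypotheses of the two theorems.

\section{Finite dimensional motives and abelian varieties}\label{reminder}

A tensor category is an additive symmetric monoidal category, with biadditive tensor product. It is non-zero if its unit $\one$ is non-zero. A tensor functor is an additive symmetric monoidal functor.

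\begin{lemma}\label{nilpotent}
In a tensor category the following holds.
\begin{enumerate}
\item\label{ideal} The $\otimes$-nilpotent morphisms form an ideal.
\item\label{composition} A $\otimes$-nilpotent endomorphism $u$ of a dualizable object satisfies $u^n=0$ for some $n$.
\item\label{adjoint} A morphism $X\to Y$ between dualizable objects is $\otimes$-nilpotent if and only if its adjoint $\one\to X^\vee\otimes Y$ is, and if and only if its adjoint $X\otimes Y^\vee\to\one$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Stability under composition is clear, and each term of $(f+g)^{\otimes n}$ is obtained from some $f^{\otimes i}\otimes g^{\otimes (n-i)}$ by permuting the factors. This gives (\ref{ideal}). The endomorphism $u^n$ is a partial trace of the composite of $u^{\otimes n}$ with a cyclic permutation, which gives (\ref{composition}). Passing to adjoints commutes with tensor powers, which gives (\ref{adjoint}).
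\end{proof}

For a noetherian scheme $S$ of finite dimension, $\DM(S)_F$ denotes the category of Beilinson motives over $S$ with coefficients in $F$. A morphism of schemes $u$ induces an exact tensor functor $u^*$, with right adjoint $u_*$. The compact objects of $\DM(\Spec k)_F$ form the rigid category $\DMgm(k)_F$. Motives are covariant and $\Lef=\one(1)[2]$ is the Lefschetz motive.

\begin{theorem}[{\cite[\S\S 14--16]{CD}}]\label{formalism}
The following holds.
\begin{enumerate}
\item\label{ktheory} If $p:X\to\Spec k$ is a smooth variety, then $p_*\one_X=M(X)^\vee$, and $\Hom(M(X),\one(b)[a])$ is the weight $b$ part of $K_{2b-a}(X)\otimes F$.
\item\label{continuity} If $k$ is a filtered union of noetherian subrings $R$ of finite dimension, then $\DMgm(k)_F$ is the $2$-colimit of the categories of compact objects of $\DM(\Spec R)_F$.
\item\label{algebraic} If $k'/k$ is algebraic, then $\DMgm(k)_F\to\DMgm(k')_F$ is faithful. It is an equivalence if $k'/k$ is purely inseparable.
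\end{enumerate}
\end{theorem}

Faithfulness in (\ref{algebraic}) follows from (\ref{continuity}) and from the existence of trace maps. An abelian variety over the perfect closure of $k$ is isogenous to one defined over $k$, so we may and will suppose that $k$ is perfect.

An object $X$ of $\DMgm(k)_F$ is \emph{even} if $\wedge^nX=0$ for some $n$, it is \emph{odd} if $\Sym^nX=0$ for some $n$, and it is \emph{finite dimensional} if it is the sum of an even and an odd object. We write $\cN$ for the tensor ideal formed by the morphisms $f:X\to Y$ such that $\tr(g\circ f)=0$ for all $g:Y\to X$. On Chow motives it defines numerical equivalence.

\begin{theorem}\label{kimura}
The following holds in $\DMgm(k)_F$. For the first four assertions see \cite{Kim}, \cite{OS} and \cite[\S 9]{AK}.
\begin{enumerate}
\item\label{parity} Parity is preserved by direct sums, direct factors and duals, and it is additive under tensor products. The shift $[1]$ reverses it.
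\item\label{opposite} A morphism between objects of opposite parity is $\otimes$-nilpotent.
\item\label{dimension} If $X$ is even (resp.\ odd), then $d=\tr(\id_X)$ (resp.\ $d=-\tr(\id_X)$) is a non-negative integer, called the dimension of $X$. The object $\wedge^{d+1}X$ (resp.\ $\Sym^{d+1}X$) is zero, and $\det X=\wedge^dX$ (resp.\ $\det X=\Sym^dX$) is invertible.
\item\label{radical} The quotient by $\cN$ of the category of finite dimensional objects is semisimple abelian. For each such object $X$ the ideal $\cN(X,X)$ is nilpotent. In particular, the quotient functor is conservative and lifts direct sum decompositions.
\item\label{extension} \cite{Gul,Maz} If $X\to Y\to Z\to X[1]$ is a distinguished triangle with $X$ and $Z$ odd, then $Y$ is odd.
\end{enumerate}
\end{theorem}

The next statement is \cite[Proposition 2.2]{Anc} in the case of Chow motives of abelian type.

\begin{corollary}\label{cramer}
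Let $f:X\to Y$ be a morphism between objects of the same parity and the same dimension. If $\det f$ is an isomorphism, then so is $f$.
\end{corollary}

\begin{proof}
We can work modulo $\cN$. Then $f$ is the sum of a zero map and of the identity of a common direct factor $Z$ of $X$ and $Y$. As $\det f\neq0$, the dimension of $Z$ is that of $X$ and $Y$. The complements of $Z$ have dimension zero, so they vanish.
\end{proof}

\begin{theorem}\label{abelian}
Let $A\neq0$ be a polarized abelian variety over $k$, with Rosati involution $*$.
\begin{enumerate}
\item\label{kunneth} \cite{DeMu,Ku1} One has $M(A)=\bigoplus_i\Sym^i\h_1(A)$, where the Chow motive $\h_1(A)$ is odd and depends additively on the isogeny class of $A$.
\item\label{endomorphisms} \cite[Proposition 2.2.1]{Kin} One has $\End(\h_1(A))=\End(A)\otimes_\Z F$.
\item\label{polarization} \cite{Ku2} The polarization induces an isomorphism $\h_1(A)\cong\h_1(A)^\vee\otimes\Lef$, which identifies $*$ with transposition. In particular, $\Lef$ is a direct factor of $\h_1(A)^{\otimes2}$.
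\item\label{albert} \cite[\S 21]{Mum} The centre of $\End(A)\otimes_\Z\Q$ is a product of totally real fields and CM fields, and $*$ is the complex conjugation on each of them.
\end{enumerate}
\end{theorem}

We write $\CHM^A(k)_F\subset\DM^A(k)_F$ for the categories obtained as in Definition \ref{categories} from a single abelian variety $A\neq 0$. Their unions, when $A$ varies, are filtered and equal to $\CHM^{\ab}(k)_F$ and $\DM^{\ab}(k)_F$. We write $\NUM$ in place of $\CHM$ for the quotients by $\cN$.

\begin{theorem}[{\cite[Theorems 3.3.1 and 4.3.2]{Bon}, \cite{Aok}}]\label{weights}
The weight complex is an exact tensor functor
\[w:\DM^{\ab}(k)_F\longrightarrow K^b(\CHM^{\ab}(k)_F).\]
It is the identity on Chow motives and it sends $\DM^A(k)_F$ to $K^b(\CHM^A(k)_F)$. If the weight complex of $X\in\DM^A(k)_F$ is homotopy equivalent to a complex concentrated in degree zero, then $X$ belongs to $\CHM^A(k)_F$.
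\end{theorem}

Reducing modulo $\cN$ we obtain an exact tensor functor
\[\pi:\DM^{\ab}(k)_F\longrightarrow K^b(\NUM^{\ab}(k)_F).\]
Its target is the semisimple category of graded numerical motives of abelian type.

\section{Unipotent motives}\label{unipotent}

In this section we prove Theorem \ref{rigidity} and apply it to extensions of the base field.

\begin{definition}
Let $p:S\to\Spec k$ be a variety. An object of $\DM(S)_F$ is \emph{unipotent} if it belongs to the thick subcategory generated by the objects $p^*M$, with $M\in\DMgm(k)_F$.
\end{definition}

Unipotent motives are dualizable, and they are stable under tensor products, duals and pullbacks.

\begin{lemma}\label{curve}
Let $p:C\to\Spec k$ be a smooth connected affine curve over an algebraically closed field. Then the cone $J$ of the unit map $\one\to p_*\one_C$ is geometric and odd.
\end{lemma}

\begin{proof}
By Theorem \ref{formalism}(\ref{ktheory}), $J$ is the dual of the reduced motive $\widetilde M(C)$. Let $\overline C$ be the smooth compactification of $C$ and $r\geq1$ be the number of points at infinity. The Gysin triangle gives a distinguished triangle
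\[\widetilde M(C)\longrightarrow\h_1(\Jac\overline C)\oplus\Lef\longrightarrow\Lef^{\oplus r}\longrightarrow\widetilde M(C)[1],\]
in which $\Lef\to\Lef^{\oplus r}$ is the diagonal. Hence $\widetilde M(C)$ is an extension of $\h_1(\Jac\overline C)$ by $\Lef[-1]^{\oplus(r-1)}$. Both are odd, and we conclude by Theorem \ref{kimura}(\ref{extension}).
\end{proof}

The tower in the next proof is a form of the bar construction, as used for the unipotent fundamental groupoid in \cite[\S 3]{DG}. Its second step is the familiar ghost lemma. The point is that all the layers of the tower have the same parity.

\begin{proposition}\label{factorization}
Let $p:C\to\Spec k$ be as in Lemma \ref{curve} and let $s\in C(k)$. Let $X$ be a unipotent motive over $C$ and $f:X\to\one_C$ be a morphism such that $s^*f=0$. Then $f$ factors through a finite iterated extension of objects of the form $p^*N$, with $N\in\DMgm(k)_F$ odd.
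\end{proposition}

\begin{proof}
We define objects $I_0,I_1,\ldots$ of $\DM(C)_F$ by distinguished triangles
\[I_0\longrightarrow\one_C\longrightarrow s_*\one\longrightarrow I_0[1],\]
\[p^*p_*I_n\xrightarrow{\ \varepsilon_n\ }I_n\xrightarrow{\ u_n\ }I_{n+1}\longrightarrow p^*p_*I_n[1],\]
where $\one_C\to s_*s^*\one_C=s_*\one$ is the unit of adjunction and $\varepsilon_n$ is the counit. Put $N_n=p_*I_n$.

\smallskip
\emph{Step 1. We have $p_*u_n=0$, and $N_n\cong J^{\otimes(n+1)}[n]$ is geometric and odd.}

The unit $\eta_n:N_n\to p_*p^*N_n$ is a section of $p_*\varepsilon_n$. Hence $p_*u_n=0$ and $N_{n+1}\cong\cone(\eta_n)[1]$. The map $p_*\one_C\to p_*s_*\one=\one$ is a retraction of $\one\to p_*\one_C$, so that $N_0\cong J$. Suppose the formula known for $N_n$. Then $N_n$ is dualizable, and the projection formula identifies $\eta_n$ with the tensor product of $N_n$ with $\one\to p_*\one_C$. Therefore $N_{n+1}\cong N_n\otimes J[1]$. Since $J$ is odd and $J[1]$ is even, all the $N_n$ are odd.

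\smallskip
\emph{Step 2. For each unipotent $X$ there is an integer $r\geq1$ such that, for all $n$ and $i$, every morphism $X[i]\to I_n$ becomes zero in $I_{n+r}$.}

If $X=p^*M$ we can take $r=1$, by adjunction and because $p_*u_n=0$. The property passes to shifts and to direct factors. Consider a distinguished triangle $X'\to X\to X''\to X'[1]$, where $X'$ and $X''$ have the property with integers $r'$ and $r''$. Given $X[i]\to I_n$, the induced morphism $X[i]\to I_{n+r'}$ vanishes on $X'[i]$. It factors through $X''[i]$, so it becomes zero in $I_{n+r'+r''}$. Thus the objects having the property form a thick subcategory, which proves the claim.

\smallskip
\emph{Step 3. Conclusion.}

The composite $X\to\one_C\to s_*\one$ is adjoint to $s^*f$, so it is zero and $f$ lifts to a morphism $X\to I_0$. By Step 2 this lift factors through the fibre of $u_{r-1}\circ\cdots\circ u_0$, for some $r$. By the octahedral axiom this fibre is an iterated extension of the fibres of $u_0,\ldots,u_{r-1}$, which are $p^*N_0,\ldots,p^*N_{r-1}$.
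\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $s$ and $t$ be distinct points of $S(k)$, with $s^*f$ $\otimes$-nilpotent. They lie on an irreducible curve of $S$ \cite[\S 6]{Mum}. After normalizing this curve, lifting $s$ and $t$ and removing a third point, we can suppose that $S$ is a smooth connected affine curve.

Replacing $f$ by a tensor power, we can suppose that $s^*f=0$. By Lemma \ref{nilpotent}(\ref{adjoint}) we can also suppose that the target of $f$ is $\one_S$. Proposition \ref{factorization} then shows that $t^*f$ factors through a morphism $Q\to\one$, where $Q$ is a finite iterated extension of odd objects of $\DMgm(k)_F$. By Theorem \ref{kimura}(\ref{extension}) the motive $Q$ is odd. By Theorem \ref{kimura}(\ref{opposite}) the morphism $Q\to\one$ is $\otimes$-nilpotent, and so is $t^*f$.
\end{proof}

Let $k_0\subset k$ be algebraically closed fields and $\cT\subset\DMgm(k_0)_F$ be a thick rigid tensor subcategory. For a $k_0$-scheme $S$ we write $\cT_S$ for the thick subcategory of $\DM(S)_F$ generated by the pullbacks of the objects of $\cT$, and we put $\cT_k=\cT_{\Spec k}$.

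By a \emph{model} of a morphism $f$ of $\cT_k$ we mean a finitely generated $k_0$-algebra $R\subset k$, together with a morphism $\tilde f$ of $\cT_{\Spec R}$ whose pullback to $k$ is isomorphic to $f$. Models exist. Indeed, by Theorem \ref{formalism}(\ref{continuity}) morphisms and idempotents descend after enlarging $R$. So the objects which come from some $\cT_{\Spec R}$ form a thick subcategory, and this subcategory contains the generators of $\cT_k$.

\begin{corollary}\label{specialization}
Let $\tilde f$ be a model of $f$ over $S=\Spec R$, and let $s\in S(k_0)$. If $s^*\tilde f$ is $\otimes$-nilpotent, then so is $f$.
\end{corollary}

\begin{proof}
As $k_0$ is algebraically closed, $S\times_{k_0}k$ is an irreducible variety over $k$. It has a $k$-point defined by $s$ and another defined by the inclusion $R\subset k$. The pullback of $\tilde f$ is a morphism of unipotent motives, whose fibres at these points are $(s^*\tilde f)_k$ and $f$. We apply Theorem \ref{rigidity}.
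\end{proof}

\begin{corollary}\label{cohomology}
Let $k$ be any field. If $(a,b)\neq(0,0)$, then every morphism $x:\one\to\one(b)[a]$ of $\DMgm(k)_F$ is $\otimes$-nilpotent.
\end{corollary}

\begin{proof}
For $a$ odd this is Theorem \ref{kimura}(\ref{opposite}), so let $a$ be even. By Theorem \ref{formalism}(\ref{algebraic}) we can suppose $k$ algebraically closed. Let $k_0\subset k$ be the algebraic closure of the prime field. The groups $K_n(k_0)\otimes\Q$ vanish for even $n\neq0$ by Borel and Quillen \cite{Bor,Qui}, and $K_0(k_0)$ has weight zero. Hence there is no non-zero morphism $\one\to\one(b)[a]$ over $k_0$. We apply Corollary \ref{specialization} to a model $\one_S\to\one_S(b)[a]$ of $x$.
\end{proof}

\section{Invertible motives of abelian type}\label{invertible}

In this section $k$ is any field and $A\neq0$ is a polarized abelian variety over $k$. We will often use that an invertible object has the same ring of endomorphisms as $\one$, namely $F$, and is therefore indecomposable.

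\begin{lemma}\label{pure}
Every invertible object $X$ of $\DM^A(k)_F$ is a shift of an invertible object of $\CHM^A(k)_F$.
\end{lemma}

\begin{proof}
By Theorem \ref{kimura}(\ref{radical}), the objects of $\CHM^A(k)_F$ are finite sums of indecomposable objects, and a morphism between indecomposable objects is an isomorphism or belongs to $\cN$. Represent $w(X)$ by a complex $P^\bullet$ having as few indecomposable factors as possible. No component of a differential is an isomorphism, since it could be split off as a contractible complex. Hence the differentials belong to $\cN$, and $\pi(X)=\bigoplus_i\pi(P^i)[-i]$. As $\pi(X)$ is invertible, only one of the $P^i$ is non-zero. We conclude by Theorem \ref{weights}.
\end{proof}

Let $\Fbar$ be an algebraic closure of $F$, let $Z$ be the centre of $\End(A)\otimes_\Z\Q$, and let $\Sigma$ be the set of ring homomorphisms $Z\to\Fbar$. For $\sigma\in\Sigma$ we put $\bar\sigma=\sigma\circ*$. The idempotents of $Z\otimes_\Q\Fbar$ give a decomposition
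\[\h_1(A)=\bigoplus_{\sigma\in\Sigma}V_\sigma\]
in $\CHM^A(k)_{\Fbar}$, where $Z$ acts on $V_\sigma$ through $\sigma$. Let $d_\sigma\geq1$ be the dimension of the odd motive $V_\sigma$, and put $D_\sigma=\det V_\sigma$. By Theorem \ref{abelian}(\ref{polarization}) we have $V_{\bar\sigma}\cong V_\sigma^\vee\otimes\Lef$, hence
\begin{equation}\label{duality}
D_\sigma\otimes D_{\bar\sigma}\cong\Lef^{\otimes d_\sigma}.
\end{equation}

\begin{proposition}\label{characters}
Let $L$ be an invertible object of $\CHM^A(k)_{\Fbar}$. There are integers $n\geq1$ and $a_\sigma\in\Z$ such that
\[L^{\otimes n}\cong\bigotimes_{\sigma\in\Sigma}D_\sigma^{\otimes a_\sigma}.\]
\end{proposition}

\begin{proof}
By Theorem \ref{kimura}(\ref{radical}) it is enough to find such an isomorphism in $\NUM^A(k)_{\Fbar}$. After the usual change of signs in the commutativity constraint, this is a semisimple Tannakian category \cite{Jan}. It is generated by one object and $\Fbar$ is algebraically closed, so it is neutral \cite[Corollaire 6.20]{Del}. It is thus the category of representations of a linear algebraic group $G$ whose identity component $G^0$ is reductive. The representation $\h_1(A)$ is faithful, and $L$ and the $D_\sigma$ are characters of $G$.

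The algebra $\End(A)\otimes_\Z\Fbar$ is semisimple, so it has no non-zero nilpotent ideal. It is therefore also the algebra of endomorphisms of $\h_1(A)$ as a numerical motive. It follows that the $V_\sigma$ are the isotypic components of the representation $\h_1(A)$.

Let $H$ be the identity component of the centre of $G$. It is a torus, which acts on $V_\sigma$ through a character $\omega_\sigma$ by Schur's lemma. By faithfulness the $\omega_\sigma$ generate the character group of $H$. The restriction of $D_\sigma$ to $H$ is $\omega_\sigma^{d_\sigma}$. Hence some positive power of $L$ agrees on $H$ with a product of powers of the $D_\sigma$.

It remains to see that a character $\chi$ of $G$ which is trivial on $H$ has finite order. Let $H'$ be the identity component of the centre of $G^0$, and let $m=[G:G^0]$. The homomorphism
\[H'\longrightarrow H',\qquad x\longmapsto\prod_{g\in G/G^0}gxg^{-1}\]
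has connected image, central in $G$, so it takes its values in $H$. Applying $\chi$ we find that $\chi^m$ is trivial on $H'$. As $G^0$ is generated by $H'$ and by its derived group, $\chi^m$ is trivial on $G^0$, and $\chi$ has finite order.
\end{proof}

\begin{corollary}\label{tate}
Suppose that $F$ contains no CM field. Then every invertible object of $\DM^{\ab}(k)_F$ has a positive tensor power of the form $\one(b)[a]$.
\end{corollary}

\begin{proof}
By Lemma \ref{pure} it is enough to consider an invertible object $L$ of $\CHM^A(k)_F$. Let $E\subset\Fbar$ be the field generated by the $\sigma(Z)$, for $\sigma\in\Sigma$. It is Galois over $\Q$. By Theorem \ref{abelian}(\ref{albert}) it is totally real or CM, and its complex conjugation $c$ satisfies $c\circ\sigma=\bar\sigma$. Every subfield of $E$ is totally real or CM. By hypothesis $E\cap F$ is then totally real, so it is fixed by $c$. Since $\Gal(EF/F)=\Gal(E/E\cap F)$, the automorphism $c$ extends to an element $\gamma$ of $\Gal(\Fbar/F)$.

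By acting on the coefficients of the correspondences, $\gamma$ defines a tensor autoequivalence of $\CHM^A(k)_{\Fbar}$. It fixes $L$, and it sends $V_\sigma$ to $V_{\gamma\circ\sigma}=V_{\bar\sigma}$. We apply it to the isomorphism of Proposition \ref{characters} and use \eqref{duality}. With coefficients in $\Fbar$, this gives
\[L^{\otimes2n}\cong\bigotimes_{\sigma}(D_\sigma\otimes D_{\bar\sigma})^{\otimes a_\sigma}\cong\Lef^{\otimes b},\qquad b=\sum_\sigma a_\sigma d_\sigma.\]
Consequently the composition pairing
\[\Hom(L^{\otimes2n},\Lef^{\otimes b})\times\Hom(\Lef^{\otimes b},L^{\otimes2n})\longrightarrow\End(\Lef^{\otimes b})=F\]
of $\CHM^A(k)_F$ is non-zero, because it is non-zero after extension of scalars to $\Fbar$. So $\Lef^{\otimes b}$ is a direct factor of the indecomposable object $L^{\otimes2n}$, and they are isomorphic with coefficients in $F$.
\end{proof}

\begin{proposition}\label{dichotomy}
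Suppose that $F$ contains no CM field. Then a morphism $u$ between invertible objects of $\DM^{\ab}(k)_F$ is either an isomorphism or $\otimes$-nilpotent.
\end{proposition}

\begin{proof}
After tensoring with the inverse of the source, we have $u:\one\to Y$. By Corollary \ref{tate} there is an $n\geq1$ such that $Y^{\otimes n}\cong\one(b)[a]$. Suppose that $u$ is not $\otimes$-nilpotent. By Corollary \ref{cohomology} we have $a=b=0$, and $u^{\otimes n}$ is a non-zero scalar. As $u^{\otimes n}=(\id_Y\otimes u^{\otimes(n-1)})\circ u$, the morphism $u$ has a retraction. It is an isomorphism because $Y$ is indecomposable.
\end{proof}

\section{Conservativity on finite dimensional motives}\label{finitedim}

The following criterion adapts the argument of \cite[\S 2]{Anc} to functors which need not respect any grading. Here $k$ and $F$ are arbitrary.

\begin{proposition}\label{criterion}
Let $\cK\subset\DMgm(k)_F$ be a full, rigid and pseudo-abelian tensor subcategory whose objects are finite dimensional. Suppose that every morphism between invertible objects of $\cK$ is an isomorphism or is $\otimes$-nilpotent. Then every tensor functor $T$ from $\cK$ to a non-zero tensor category $\cC$ is conservative.
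\end{proposition}

\begin{proof}
Let $f:X\to Y$ be a morphism such that $T(f)$ is invertible. Choose decompositions $X=X^+\oplus X^-$ and $Y=Y^+\oplus Y^-$ into even and odd objects. Write $f=f_0+\nu$, where $f_0=f^+\oplus f^-$ is the diagonal part of $f$. By Theorem \ref{kimura}(\ref{opposite}) and Lemma \ref{nilpotent}(\ref{ideal}), the morphism $\nu$ is $\otimes$-nilpotent.

By Lemma \ref{nilpotent}, an isomorphism between dualizable objects remains an isomorphism when a $\otimes$-nilpotent morphism is added to it. Applying this in $\cC$, we see that $T(f^+)$ and $T(f^-)$ are invertible. Applying it in $\cK$, we see that it is enough to show that $f^+$ and $f^-$ are invertible. So we can suppose that $X$ and $Y$ are both even or both odd.

The ring homomorphism $F=\End(\one)\to\End_\cC(\one)$ is injective because $\cC$ is non-zero. As $T$ preserves traces and $T(X)\cong T(Y)$, the motives $X$ and $Y$ have the same dimension $d$. The morphism $\det f$ is a direct factor of $f^{\otimes d}$. Hence $T(\det f)$ is an isomorphism between invertible objects of $\cC$, and none of its tensor powers is zero. It follows that $\det f$ is not $\otimes$-nilpotent. By hypothesis it is an isomorphism, and so is $f$ by Corollary \ref{cramer}.
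\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The hypothesis of Proposition \ref{criterion} holds by Proposition \ref{dichotomy}.
\end{proof}

\section{Conservativity on mixed motives of CM type}\label{mixed}

We prove Theorem \ref{mainB} through a property which makes no reference to a functor. It is a variant of a condition considered by Balmer \cite[Appendix A]{Bal}.

\begin{definition}
A rigid tensor triangulated category has \emph{property} (N) if, in every distinguished triangle
\begin{equation}\label{triangle}
W\xrightarrow{\ g\ }\one\xrightarrow{\ f\ }Y\longrightarrow W[1],
\end{equation}
at least one of $f$ and $g$ is $\otimes$-nilpotent.
\end{definition}

\begin{lemma}\label{consequences}
Let $\cT$ be a category with property \textup{(N)}, and let $T$ be an exact tensor functor from $\cT$ to a non-zero tensor triangulated category. If $T(f)$ is $\otimes$-nilpotent, then so is $f$. Moreover, $T$ is conservative.
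\end{lemma}

\begin{proof}
After passing to a tensor power and to the adjoint, we can suppose that the source of $f$ is $\one$ and that $T(f)=0$. Complete $f$ to a triangle \eqref{triangle}. Then $T(g)$ is a split epimorphism onto $\one$, and so are its tensor powers. Hence $g$ is not $\otimes$-nilpotent, and by (N) the morphism $f$ is.

If $T(X)=0$, then $\id_X$ is $\otimes$-nilpotent by what precedes, so $X=0$ by Lemma \ref{nilpotent}(\ref{composition}). Applying this to cones, we see that $T$ is conservative.
\end{proof}

\begin{proposition}\label{basechange}
Let $k_0\subset k$ be algebraically closed fields and $\cT\subset\DMgm(k_0)_F$ be a thick rigid tensor subcategory. If $\cT$ has property \textup{(N)}, then so does $\cT_k$.
\end{proposition}

\begin{proof}
Consider a triangle \eqref{triangle} in $\cT_k$. Choose a model $\tilde f:\one_S\to\widetilde Y$ of $f$ and let $\tilde g:\widetilde W\to\one_S$ be its fibre, which is a model of $g$. For $s\in S(k_0)$, the morphisms $s^*\tilde g$ and $s^*\tilde f$ fit in a distinguished triangle of $\cT$. One of them is $\otimes$-nilpotent, and we conclude by Corollary \ref{specialization}.
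\end{proof}

We now need three results on abelian varieties in characteristic $p>0$.

\begin{theorem}\label{finitefields}
The following holds.
\begin{enumerate}
\item\label{tateconj} \cite{OAI,Mil99}, see \cite[Theorem 3.1]{Mil26}. Every abelian variety over a finite field satisfies the Tate conjecture in all codimensions, in its full form on the poles of the zeta function.
\item\label{kahn} \cite[Th\'eor\`eme 1.10 and Corollaire 2.2]{Kahn} Let $A$ be an abelian variety over a finite field which satisfies the Tate conjecture. Then rational and numerical equivalence agree on $A$ with rational coefficients, and $K_i(A)\otimes\Q=0$ for $i>0$.
\item\label{grothendieck} \textup{(Grothendieck, see \cite{Oort})} An abelian variety of CM type over an algebraically closed field of characteristic $p$ is isogenous to an abelian variety defined over $\Fpbar$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{semisimple}
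The category $\DM^{\ab}(\Fpbar)_F$ has property \textup{(N)}.
\end{corollary}

\begin{proof}
By (\ref{tateconj}) and by passage to the limit over finite fields, the conclusions of Theorem \ref{finitefields}(\ref{kahn}) hold for all abelian varieties over $\Fpbar$. Hence $\CHM^{\ab}(\Fpbar)_F$ is equal to the semisimple category $\NUM^{\ab}(\Fpbar)_F$. Moreover, by Theorem \ref{formalism}(\ref{ktheory}), any two of its objects $M$ and $M'$ satisfy $\Hom(M,M'[i])=0$ for $i\neq0$.

The finite sums of shifts of these Chow motives are therefore stable under cones and direct factors, so they exhaust $\DM^{\ab}(\Fpbar)_F$. In a triangle \eqref{triangle} the morphism $f$ is then zero or a split monomorphism. In the second case $g$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Put $\cT=\DM^{\ab}(\Fpbar)_F$. By Corollary \ref{semisimple} and Proposition \ref{basechange}, the category $\cT_{\overline k}$ has property (N). By Theorem \ref{finitefields}(\ref{grothendieck}), extension of the base field sends $\DM^{\CM}(k)_F$ to $\cT_{\overline k}$. This exact tensor functor is faithful by Theorem \ref{formalism}(\ref{algebraic}), so $\DM^{\CM}(k)_F$ has property (N) as well. We conclude by Lemma \ref{consequences}.
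\end{proof}

As a consequence, in positive characteristic the hypothesis on $F$ in Theorem \ref{mainA} is only needed for abelian varieties of type IV which are not of CM type.

\begin{corollary}\label{coefficients}
Let $k$ be of positive characteristic and $F$ be any field of characteristic zero. Suppose that each simple isogeny factor of $A$ is of CM type or has an endomorphism algebra with totally real centre. Then the conclusion of Theorem \ref{mainA} holds for every $\cK$ as in that theorem which is contained in $\DM^A(k)_F$.
\end{corollary}

\begin{proof}
By Proposition \ref{criterion} we have to show that a morphism $u:\one\to Y$, with $Y$ invertible in $\DM^A(k)_F$, is an isomorphism or is $\otimes$-nilpotent. Extension of the coefficients is exact and faithful, so we can suppose $F=\Fbar$.

For each $\sigma\in\Sigma$, either $V_\sigma$ is a direct factor of the motive of an abelian variety of CM type, or $\bar\sigma=\sigma$. In the second case $D_\sigma^{\otimes2}$ is a power of $\Lef$ by \eqref{duality}. By Lemma \ref{pure} and Proposition \ref{characters}, some positive tensor power $v$ of $u$ is therefore a morphism of $\DM^{\CM}(k)_F$. Now $\pi(v)$ is a morphism between simple objects, so it is zero or invertible. By Theorem \ref{mainB} applied to $\pi$, the morphism $v$ is $\otimes$-nilpotent or invertible. The same follows for $u$, as in the proof of Proposition \ref{dichotomy}.
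\end{proof}

\begin{remark}\label{sharp}
Finite dimensionality cannot be dropped from Theorem \ref{mainA}, nor exactness from Theorem \ref{mainB}. Let $k$ be the perfect closure of $\mathbb{F}_p(x,y)$. The symbol $\{x,y\}$ is non-zero in $K_2(k)\otimes\Q$, as one sees by taking two residues. Consider the triangle
\[\one\xrightarrow{\{x,y\}}\one(2)[2]\longrightarrow X\longrightarrow\one[1]\]
of $\DM^{\CM}(k)_\Q$. The $\ell$-adic realization shows that $X\neq0$ and that $\tr(\id_X)=0$.

There are no non-zero morphisms from $\one(2)[2]$ to the shifts of $\one$. So an endomorphism of $X$ is the sum of a scalar and of a composite $X\to\one[1]\to X$, whose first arrow is that of the triangle. The reverse composite $\one[1]\to X\to\one[1]$ is zero, because the triangle does not split. Hence every endomorphism of $X$ has trace zero. The quotient by $\cN$ is then a non-zero tensor functor which kills $X$.
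\end{remark}

\begin{remark}\label{open}
We do not know whether $\DM^{\ab}(k)_F$ has property (N) in general. By Lemma \ref{consequences} applied to $\pi$, this would imply that numerically trivial cycles on abelian varieties are $\otimes$-nilpotent, as conjectured in \cite{Voe}. For a given $A$, Proposition \ref{basechange} reduces the question for $\DM^A(k)_F$ to the algebraic closure of a field of definition of $A$. Our method does not go further, because the relative motive $\h_1$ of an abelian scheme with infinite geometric monodromy is not unipotent.
\end{remark}

\end{document}
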